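\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1 \thmnote{#3}}
\theoremstyle{named}
\newtheorem*{numberedtheorem}{Theorem}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\Conf}{\mathrm{Conf}(\Gamma,\delta)}

\begin{document}

\title{The conformal measures of a Fuchsian group with a Gromov hyperbolic quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Shwartz: if $\Gamma$ is a normal subgroup of a cocompact Fuchsian group and the deck group $G$ is hyperbolic, then in each dimension above the critical exponent the extremal conformal measures of $\Gamma$ correspond to the points of $\partial G$. The proof uses no Ruelle operator, Martin boundary or Ancona inequality, and it applies to every Fuchsian group whose quotient surface is Gromov hyperbolic. The statements on Bowen--Series expansions and on cutting sequences both follow from one statement on geodesic rays.
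\end{abstract}

\section{Introduction}

Let $\Gamma$ be a Fuchsian group acting on the unit disc $\D$, and let $\delta(\Gamma)$ be its critical exponent. A finite measure $\mu$ is \emph{$(\Gamma,\delta)$-conformal} if
\begin{equation}\label{eq:conf}
\mu(\gamma A)=\int_A|\gamma'|^\delta\,d\mu
\qquad\text{for all $\gamma\in\Gamma$ and all Borel sets $A$.}
\end{equation}
We write $\Conf$ for the convex set of conformal \emph{probability} measures on $\partial\D$. Its extremal points describe the minimal positive eigenfunctions of the Laplacian on $\D/\Gamma$. On regular covers of compact surfaces they also describe the ergodic invariant Radon measures of the horocycle flow \cite{LS}.

\paragraph{Known results on hyperbolic covers.}
Suppose that $\Gamma$ is normal in a cocompact Fuchsian group $\Gamma_0$. The Bowen--Series coding expands each point of $\partial\D$ as an infinite word $e_{a_0}e_{a_1}\cdots$ in generators of $\Gamma_0$, see Section \ref{sec:coding}. Our aim is to reprove the main result of Shwartz \cite[Theorem 4.1]{Sh}.

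\begin{numberedtheorem}[\ref{thm:BS}]
Let $\Gamma$ be a normal subgroup of a cocompact Fuchsian group $\Gamma_0$ with $G=\Gamma_0/\Gamma$ hyperbolic, and let $\delta>\delta(\Gamma)$. If $\mu\in\Conf$, then the expansion $(a_n)$ of $\mu$-a.e.\ point is such that $e_{a_n}^{-1}\cdots e_{a_0}^{-1}\Gamma$ has a limit in $\partial G$. The limit is a.e.\ constant when $\mu$ is extremal, and each $\eta\in\partial G$ is this constant for exactly one extremal $\mu\in\Conf$.
\end{numberedtheorem}

We also reprove its counterpart for cutting sequences \cite[Theorem 5.3]{Sh}, which is Theorem \ref{thm:cut} below.

Shwartz identifies the conformal measures with eigenmeasures of a Ruelle operator, represents these on a Martin boundary, and computes that boundary by extending Ancona's inequality \cite{An} to Markov shifts. Bispo and Stadlbauer \cite{BiSt} prove uniform inequalities of this kind for group extensions, following Gou\"ezel and Lalley \cite{GL}. They thereby treat covers of convex cocompact CAT($-1$) manifolds at the critical exponent. The critical case is not part of Shwartz's theorem, and our method does not reach it.

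\paragraph{Conformal measures and geodesic rays.}
We work directly on $M=\D/\Gamma$. For $\xi\in\partial\D$, let $x_\xi(t)$ be the projection to $M$ of the unit speed ray from $0$ to $\xi$. The group $\Gamma_0$ plays no role in the following statement, from which both of Shwartz's theorems are read off.

\begin{numberedtheorem}[\ref{thm:main}]
Let $\Gamma$ be a Fuchsian group such that $M=\D/\Gamma$ is Gromov hyperbolic, and let $\delta>\delta(\Gamma)$.
\begin{enumerate}
\item For each $\mu\in\Conf$, the limit $\Theta(\xi)=\lim_{t\to\infty}x_\xi(t)\in\partial M$ exists $\mu$-a.e. It is a.e.\ constant if $\mu$ is extremal.
\item For each $\eta\in\partial M$ there is exactly one $\mu\in\Conf$ with $\Theta=\eta$ $\mu$-a.e., and this measure is extremal.
\end{enumerate}
\end{numberedtheorem}

A first moment estimate shows that typical rays escape at linear speed, uniformly in $\mu$. This gives convergence and existence. The main point is uniqueness, for which the earlier proofs need Ancona's inequality. We replace it by a pigeonhole argument (Lemma \ref{lem:meet}): \emph{two paths that escape at linear speed to the same boundary point come within a bounded distance of each other infinitely often}. If $\mu$ and $\nu$ are mutually singular and have the same limit, the ratio of their eigenfunctions would have to tend both to $0$ and to $\infty$ at the places where a $\mu$-typical ray and a $\nu$-typical ray meet.

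\paragraph{Sources of the ideas.}
Lemma \ref{lem:visit} is the easy half of Sullivan's shadow lemma \cite{Su79}, summed over an orbit. Linear escape was related to the critical exponent by Bishop \cite{Bi}, and deducing convergence from it is standard for random walks \cite{Ka,Wo}. The weak limit construction in the existence proof is due to Sullivan \cite{Su87} and to Anderson, Falk and Tukia \cite{AFT}, who locate the limit measure by uniform shadow estimates, as we do. Lemma \ref{lem:fatou} is the classical argument for relative Fatou theorems; see Roblin \cite{Ro} for conformal densities. Lemma \ref{lem:meet} is a form of the principle behind the Morse lemma, that a path far from a geodesic advances slowly along it. Proofs of Ancona inequalities exploit that principle too, see for example \cite{LY}. Intersecting paths are a known way to compare harmonic functions in the study of the Liouville property \cite{BCG}. What is new, to our knowledge, is that these elementary facts suffice for the classification. We prove all of them below.

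\section{Preliminaries}

\subsection{Geodesic rays in the quotient}
Let $d$ be the metric of curvature $-1$ on $\D$, so that $1-|z|^2\le 4e^{-d(0,z)}$. For a Fuchsian group $\Gamma$, the exponent $\delta(\Gamma)$ is the infimum of the $s>0$ for which
$$\mathbf p(\Gamma,s)=\sum_{\gamma\in\Gamma}e^{-s\,d(0,\gamma0)}$$
is finite. Throughout, we fix
$$\delta>s>\delta(\Gamma),\qquad c=\frac{\delta-s}{2+s+\delta}.$$
We write $f\ll g$ if $f$ is at most a constant multiple of $g$.

Let $\pi:\D\to M=\D/\Gamma$ be the projection. With $d(\pi z,\pi z')=\min_\gamma d(z,\gamma z')$, the space $M$ is proper and geodesic. Put $o=\pi(0)$ and $\|x\|=d(o,x)$, and let $B(x,r)$ denote a closed ball in $M$.

For $w\in\cD$ let $J_w=\{t\in[0,\infty):t\le d(0,w)\}$, where $d(0,w)=\infty$ if $|w|=1$. For $t\in J_w$ let $w_t$ be the point of the segment $[0,w]$ at distance $t$ from $0$, and for larger $t$ let $w_t=w$. Then
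$$x_w(t):=\pi(w_t)$$
is $1$-Lipschitz in $t$ and continuous in $w$.

\subsection{Conformal measures on the closed disc}
We also allow measures on $\cD$ in \eqref{eq:conf}. The condition says that $\int f\,d\mu=\int (f\circ\gamma)|\gamma'|^\delta d\mu$ for all continuous $f$, so it passes to weak limits. It is also preserved when $\mu$ is multiplied by a bounded non-negative $\Gamma$-invariant function.

For $z\in\D$ and $w\in\cD$ let
$$P(z,w)=\frac{1-|z|^2}{|1-\bar zw|^2}.$$
This is the modulus of the derivative at $w$ of any automorphism of $\D$ that sends $z$ to $0$. By the chain rule, $P(gz,gw)|g'(w)|=P(z,w)$ for every automorphism $g$. We have
\begin{equation}\label{eq:P}
P(z,w)\le e^{d(z,z')}P(z',w),\qquad P(w_t,w)\ge e^t/4\quad(t\in J_w).
\end{equation}
For the first inequality we may assume $z'=0$, and then it reads $P(z,w)\le\frac{1+|z|}{1-|z|}$. The second holds because $|1-\overline{w_t}w|\le1-|w_t|^2$.

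If $\mu$ is a conformal probability measure on $\cD$, the chain rule shows that
$$h_\mu(z)=\int P(z,w)^\delta\,d\mu(w)$$
is $\Gamma$-invariant. We view $h_\mu$ as a function on $M$. By \eqref{eq:P},
\begin{equation}\label{eq:harnack}
h_\mu(o)=1,\qquad h_\mu(x)\le e^{\delta d(x,x')}h_\mu(x').
\end{equation}

\subsection{The hyperbolic boundary}\label{sec:hyp}
The Gromov product $(a|b)=\frac12(\|a\|+\|b\|-d(a,b))$ on $M$ satisfies
\begin{equation}\label{eq:triv}
\|a\|-d(a,b)\le(a|b)\le\|a\|.
\end{equation}
The space $M$ is \emph{Gromov hyperbolic} if, for some integer $\kappa\ge1$,
\begin{equation}\label{eq:hyp}
(a|b)\ge\min\{(a|x),(x|b)\}-\kappa\qquad\text{for all }a,b,x\in M.
\end{equation}
A point of $\partial M$ is then a class of sequences with $(a_n|a_m)\to\infty$, where $(a_n)$ and $(b_n)$ are equivalent if $(a_n|b_n)\to\infty$. We use the following textbook facts \cite[Chapter III.H]{BH}. The space $M\cup\partial M$ is compact and metrizable, and each boundary point is the limit of a geodesic ray from $o$. A quasi-isometry of proper geodesic spaces preserves hyperbolicity, and it induces a bijection of the boundaries that respects convergence of sequences.

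Given $\eta\in\partial M$, fix a geodesic ray $(y_k)_{k\ge0}$ from $y_0=o$ to $\eta$, so that $d(y_k,y_l)=|k-l|$. The product $(a|y_k)$ is non-decreasing in $k$ and $1$-Lipschitz in $a$. Thus
$$\beta(a):=\lim_{k\to\infty}(a|y_k)$$
is continuous, and $\beta(y_k)=k$. Passing to the limit in \eqref{eq:hyp} gives
\begin{align}
\beta(a)&\ge\min\{(a|b),\beta(b)\}-\kappa,\label{eq:b1}\\
(a|b)&\ge\min\{\beta(a),\beta(b)\}-\kappa.\label{eq:b2}
\end{align}
In particular, $a_n\to\eta$ if and only if $\beta(a_n)\to\infty$.

\subsection{The Bowen--Series coding and cutting sequences}\label{sec:coding}
This subsection is needed only in Section \ref{sec:covers}. Let $\Gamma_0$ be a cocompact Fuchsian group. Its Bowen--Series coding consists of a finite partition $\{I_a\}$ of $\partial\D$ into non-degenerate closed arcs with disjoint interiors, and of generators $e_a$ of $\Gamma_0$. A sequence $(a_n)_{n\ge0}$ is \emph{admissible} if $e_{a_n}I_{a_{n+1}}\subseteq I_{a_n}$ for all $n$. We use two classical properties of admissible sequences, in which $g_n=e_{a_0}\cdots e_{a_{n-1}}$; see \cite{BoSe}, and also \cite{BKS,LS}.
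\begin{description}
\item[(Shrinking)] The nested arcs $g_nI_{a_n}$ intersect in a single point $\xi$. We call $(a_n)$ an \emph{expansion} of $\xi$.
\item[(Distortion)] There is a constant $B$ such that $|g_n'(\zeta)|\le B|g_n'(\zeta')|$ for all $n$ and all $\zeta,\zeta'\in I_{a_n}$.
\end{description}

Let $F_0$ be a compact fundamental polygon of $\Gamma_0$, and let $\mathcal R$ be the set of pairs $(\xi^-,\xi^+)$ whose geodesic meets the interior of $F_0$. Such a geodesic runs through successive tiles $g_nF_0$, $n\in\mathbb Z$, with $g_0=\mathrm{id}$. At a vertex it is pushed slightly to one side, as in \cite{Se}; every tile in the list still touches the geodesic. The \emph{cutting sequence} records the sides crossed, read going away from $F_0$:
$$e_n=g_n^{-1}g_{n+1},\qquad e_{-n-1}=g_{-n}^{-1}g_{-n-1}\qquad(n\ge0).$$
Thus reversing the geodesic exchanges $e_n$ and $e_{-n-1}$, as in \cite{Sh}.

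\section{The typical rays of a conformal measure}
In this section $\Gamma$ is an arbitrary Fuchsian group. We first bound the probability of a late visit to a given ball.

\begin{lemma}\label{lem:visit}
For every $R>0$ there is $C_R$ such that, for all conformal probability measures $\mu$ on $\cD$, all $x\in M$ and all $T\ge0$,
$$\mu\{w: x_w(t)\in B(x,R)\text{ for some }t\in J_w,\ t\ge T\}\le C_R\,e^{s\|x\|-(\delta-s)T}h_\mu(x).$$
\end{lemma}
\begin{proof}
Choose $z\in\pi^{-1}(x)$ with $d(0,z)=\|x\|$, and let
$$V(w)=\sum_{\gamma\in\Gamma}e^{-s\,d(0,\gamma z)}P(\gamma z,w)^\delta.$$
Since $d(0,\gamma z)\ge d(0,\gamma0)-\|x\|$, we have $\int V d\mu\le\mathbf p(\Gamma,s)e^{s\|x\|}h_\mu(x)$. If $w$ and $t$ are as in the statement, then $d(w_t,\gamma z)\le R$ for some $\gamma$. By \eqref{eq:P}, the corresponding term of $V(w)$ is at least
$$e^{-s(t+R)}(e^{t-R}/4)^\delta\ge4^{-\delta}e^{-(s+\delta)R}e^{(\delta-s)T}.$$
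Now apply Markov's inequality.
\end{proof}

Define a lower semicontinuous function $D:\cD\to[0,\infty]$ by
$$D(w)=\sup_{t\in J_w}\bigl(ct-\|x_w(t)\|\bigr).$$

\begin{prop}[Linear escape]\label{prop:escape}
There is $C$ such that $\mu\{D>N\}\le Ce^{-N}$ for all conformal probability measures $\mu$ on $\cD$ and all $N\ge0$.
\end{prop}
\begin{proof}
If $D(w)>N$, then for some integer $r\ge0$ the path $x_w$ lies in $B(o,r+1)$ at a time $t\in J_w$ with $t\ge(N+r)/c$. This ball is the projection of a ball of radius $r+1$ in $\D$, so it is covered by $\ll e^r$ unit balls with centres in it. At each centre $x$ we have $e^{s\|x\|}h_\mu(x)\ll e^{(s+\delta)r}$ by \eqref{eq:harnack}. Lemma \ref{lem:visit} and the choice of $c$ give
$$\mu\{D>N\}\ll\sum_{r\ge0}e^{(1+s+\delta)r}e^{-(2+s+\delta)(N+r)}\ll e^{-N},$$
with constants independent of $\mu$.
\end{proof}

\begin{lemma}\label{lem:fatou}
Let $\mu,\nu\in\Conf$ be mutually singular. For $\mu$-a.e.\ $\xi$ and every $\epsilon>0$ there is $C=C(\xi,\epsilon)$ such that
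$$h_\nu(x_\xi(t))\le\epsilon\,h_\mu(x_\xi(t))+Ce^{-\delta t}\qquad(t\ge0).$$
\end{lemma}
\begin{proof}
Let $A_r=\{\zeta\in\partial\D:|\zeta-\xi|\le r\}$. By the differentiation theorem for measures \cite[Theorem 2.12]{Ma}, $\nu(A_r)/\mu(A_r)\to0$ as $r\to0$, for $\mu$-a.e.\ $\xi$. Hence there is $r_0>0$ such that $\nu(A_r\cap A_{r_0})\le\epsilon\mu(A_r)$ for all $r>0$. On $\partial\D$ the kernel $P(\xi_t,\zeta)=(1-|\xi_t|^2)/|\zeta-\xi_t|^2$ is a non-increasing function of $|\zeta-\xi|$. Integrating over its superlevel sets, we obtain
$$\int_{A_{r_0}}P(\xi_t,\zeta)^\delta d\nu(\zeta)\le\epsilon\,h_\mu(x_\xi(t)).$$
Outside $A_{r_0}$ we have $|\zeta-\xi_t|\ge|\zeta-\xi|/2\ge r_0/2$, so $P(\xi_t,\zeta)\le16r_0^{-2}e^{-t}$.
\end{proof}

\section{Conformal measures of hyperbolic quotients}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a Fuchsian group such that $M=\D/\Gamma$ is Gromov hyperbolic, and let $\delta>\delta(\Gamma)$.
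\begin{enumerate}
\item For each $\mu\in\Conf$, the limit $\Theta(\xi)=\lim_{t\to\infty}x_\xi(t)\in\partial M$ exists $\mu$-a.e. It is a.e.\ constant if $\mu$ is extremal.
\item For each $\eta\in\partial M$ there is exactly one $\mu\in\Conf$ with $\Theta=\eta$ $\mu$-a.e., and this measure is extremal.
\end{enumerate}
\end{thm}

The proof uses two lemmas on paths in $M$, which involve no measures.

\begin{defn}
Let $J$ be $[0,T]$ or $[0,\infty)$. A $1$-Lipschitz path $x:J\to M$ with $x(0)=o$ is \emph{$N$-escaping} if $\|x(t)\|\ge ct-N$ on $J$. It is \emph{escaping} if $J=[0,\infty)$ and this holds for some finite $N$.
\end{defn}

Thus $x_w$ is $D(w)$-escaping on $J_w$.

\begin{lemma}\label{lem:chain}
Let $K=\kappa/c+\kappa$. If $x$ is $N$-escaping, then
$$(x(t)|x(u))\ge ct-N-K\qquad\text{for all $t\le u$ in $J$.}$$
In particular, every escaping path converges to a point of $\partial M$.
\end{lemma}
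\begin{proof}
Put $\ell=\kappa/c$ and induct on $\lceil(u-t)/\ell\rceil$. If $u\le t+\ell$, then \eqref{eq:triv} gives the stronger bound $ct-N-\ell$. Otherwise, that bound holds for $(x(t)|x(t+\ell))$, and by induction
$$(x(t+\ell)|x(u))\ge c(t+\ell)-N-K=ct-N-\ell.$$
Now apply \eqref{eq:hyp}.
\end{proof}

\begin{lemma}[Escaping paths meet]\label{lem:meet}
Let $R=5\kappa/c+2\kappa$. Suppose that two escaping paths converge to $\eta\in\partial M$, and let $(y_k)$ be a geodesic ray from $o$ to $\eta$. Then there are infinitely many integers $k$ for which both paths visit $B(y_k,R)$.
\end{lemma}
\begin{proof}
Let $\beta$ be as in Section \ref{sec:hyp} and let $x$ be either path. Apply \eqref{eq:b1} to $x(t)$ and $x(u)$ and let $u\to\infty$. By Lemma \ref{lem:chain}, $\beta(x(t))\ge ct-O(1)$. So, with $L=5\kappa/c$,
$$\beta(x(jL))\ge5\kappa j-O(1)\qquad(j=0,1,2,\dots).$$
Hence the two paths together have at most $\frac{2T}{5\kappa}+O(1)$ values $\beta(x(jL))$ in $[0,T]$. But $[0,T]$ contains $\frac{T}{2\kappa}-O(1)$ of the disjoint intervals $[k-\kappa,k]$, $k=2\kappa,4\kappa,\dots$. Since $\frac25<\frac12$, infinitely many of these intervals contain none of the values.

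Fix such an interval, and again let $x$ be either path. The sequence $\beta(x(jL))$ starts at $0$ and tends to $\infty$, so it jumps over the interval: there are points $a,b$ on the path with
$$d(a,b)\le L,\qquad\beta(a)<k-\kappa,\qquad\beta(b)>k.$$
By \eqref{eq:b1} we must have $(a|b)<k$, and so $\|b\|<k+L$ by \eqref{eq:triv}. By \eqref{eq:b2}, $(b|y_k)\ge k-\kappa$. Therefore
\[
d(b,y_k)=\|b\|+k-2(b|y_k)\le L+2\kappa=R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Convergence.} Let $\Omega=\{\xi\in\partial\D:D(\xi)<\infty\}$. By Proposition \ref{prop:escape}, $\mu(\Omega)=1$ for all $\mu\in\Conf$. By Lemma \ref{lem:chain}, $\Theta$ is defined on $\Omega$, and it is Borel as a pointwise limit of continuous maps. For $\gamma\in\Gamma$ the rays $\gamma(\xi_t)$ and $(\gamma\xi)_t$ have the same endpoint, so $d(x_\xi(t),x_{\gamma\xi}(t))$ is bounded. Hence $\Omega$ and $\Theta$ are $\Gamma$-invariant, and the restriction of $\mu$ to $\Theta^{-1}(E)$ is conformal for every Borel set $E\subseteq\partial M$. If $\mu$ is extremal, it follows that $\Theta_*\mu$ takes only the values $0$ and $1$, so it is a point mass. This proves (1).

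Now fix $\eta\in\partial M$, with $(y_k)$ and $\beta$ as in Section \ref{sec:hyp}. Let $\mathcal C_\eta$ be the set of $\mu\in\Conf$ with $\Theta=\eta$ $\mu$-a.e.

\medskip\noindent\emph{Existence.} Let $\mu_k$ be the probability measure on the orbit $\pi^{-1}(y_k)$ that gives $w$ a mass proportional to $(1-|w|^2)^\delta$. These weights are summable because $\delta>\delta(\Gamma)$, and $\mu_k$ is conformal because $1-|\gamma w|^2=|\gamma'(w)|(1-|w|^2)$. A subsequence converges weakly to a conformal probability measure $\mu$ on $\cD$.

Let $n\le k$ and $w\in\pi^{-1}(y_k)$. Then $n\in J_w$ and the path $x_w$ ends at $y_k$, so by Lemma \ref{lem:chain}
$$\beta(x_w(n))\ge(x_w(n)|y_k)\ge cn-D(w)-K.$$
By Proposition \ref{prop:escape}, the open set $U_n=\{w\in\cD:\beta(x_w(n))<cn/2-K\}$ therefore has $\mu_k(U_n)\le Ce^{-cn/2}$ for all $k\ge n$. Hence $\mu(U_n)\le Ce^{-cn/2}$. By the Borel--Cantelli lemma, $x_w(n)\to\eta$ for $\mu$-a.e.\ $w$. This is impossible for $w\in\D$, where $x_w$ is eventually constant. So $\mu$ is carried by $\partial\D$, and $\mu\in\mathcal C_\eta$.

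\medskip\noindent\emph{Uniqueness.} Let $R$ be as in Lemma \ref{lem:meet}. We first note that
\begin{equation}\label{eq:grow}
e^{\delta k}h_\mu(y_k)\longrightarrow\infty\qquad\text{for every }\mu\in\mathcal C_\eta.
\end{equation}
Indeed, this sequence is non-decreasing by \eqref{eq:harnack}. If it were bounded, Lemma \ref{lem:visit} with $T=0$ would show that $x_\xi$ visits $B(y_k,R)$ with $\mu$-probability $\ll e^{-(\delta-s)k}$. Almost every $x_\xi$ would then visit only finitely many of these balls, contrary to Lemma \ref{lem:meet}.

Suppose that $\mathcal C_\eta$ contains two distinct measures. Their densities with respect to their sum are $\Gamma$-invariant. So the positive and negative parts of their difference, once normalized, are mutually singular measures $\mu,\nu\in\mathcal C_\eta$. Choose $\xi,\zeta\in\Omega$ with $\Theta(\xi)=\Theta(\zeta)=\eta$, such that Lemma \ref{lem:fatou} holds at $\xi$, and holds at $\zeta$ with $\mu$ and $\nu$ exchanged. By Lemma \ref{lem:meet}, both $x_\xi$ and $x_\zeta$ visit $B(y_k,R)$ for all $k$ in an infinite set $S$.

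A visit to $B(y_k,R)$ takes place at a time $t\ge k-R$. Thus Lemma \ref{lem:fatou} and \eqref{eq:harnack} give, for every $\epsilon>0$,
$$\frac{h_\nu(y_k)}{h_\mu(y_k)}\le e^{2\delta R}\left(\epsilon+\frac{C(\xi,\epsilon)}{e^{\delta k}h_\mu(y_k)}\right)\qquad(k\in S).$$
By \eqref{eq:grow}, $h_\nu(y_k)/h_\mu(y_k)\to0$ along $S$. The same argument at $\zeta$ gives $h_\mu(y_k)/h_\nu(y_k)\to0$ along $S$, a contradiction.

Finally, if the unique element of $\mathcal C_\eta$ is a proper convex combination of two measures in $\Conf$, then both lie in $\mathcal C_\eta$ and so are equal to it. Hence it is extremal.
\end{proof}

\section{Convergence of expansions and cutting sequences}\label{sec:covers}
Let $\Gamma$ be a normal subgroup of a cocompact Fuchsian group $\Gamma_0$, with $G=\Gamma_0/\Gamma$ hyperbolic. As in \cite{Sh}, $\partial G$ is the boundary of the Cayley graph in which $g\Gamma$ is joined to each $e_a^{-1}g\Gamma$.

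\begin{thm}[Shwartz]\label{thm:BS}
Let $\delta>\delta(\Gamma)$. If $\mu\in\Conf$, then the expansion $(a_n)$ of $\mu$-a.e.\ point is such that $e_{a_n}^{-1}\cdots e_{a_0}^{-1}\Gamma$ has a limit in $\partial G$. The limit is a.e.\ constant when $\mu$ is extremal, and each $\eta\in\partial G$ is this constant for exactly one extremal $\mu\in\Conf$.
\end{thm}

For $(\xi^-,\xi^+)\in\mathcal R$ with cutting sequence $(e_n)$, put
$$\eta_n^+=e_n^{-1}\cdots e_0^{-1}\Gamma,\qquad\eta_n^-=e_{-n-1}^{-1}\cdots e_{-1}^{-1}\Gamma.$$

\begin{thm}[Shwartz]\label{thm:cut}
Let $\delta>\delta(\Gamma)$ and $\mu\in\Conf$. For $\mu$-a.e.\ $\xi^+$ and all $\xi^-$ with $(\xi^-,\xi^+)\in\mathcal R$, the sequence $\eta_n^+$ has a limit in $\partial G$. So does $\eta_n^-$, for $\mu$-a.e.\ $\xi^-$ and all $\xi^+$ with $(\xi^-,\xi^+)\in\mathcal R$. When $\mu$ is extremal, both limits are a.e.\ equal to the constant of Theorem \ref{thm:BS}. Each $\eta\in\partial G$ arises in this way from exactly one extremal $\mu$.
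\end{thm}

Say that a sequence $g_n\in\Gamma_0$ \emph{follows} $\xi\in\partial\D$ if $d(0,g_n0)\to\infty$ and the points $g_n0$ stay within a bounded distance of the ray $[0,\xi)$. The next fact is well known.

\begin{lemma}\label{lem:follow}
If $(a_n)$ is an expansion of $\xi$, then $g_n=e_{a_0}\cdots e_{a_{n-1}}$ follows $\xi$.
\end{lemma}
\begin{proof}
Put $z_n=g_n^{-1}0$, so that $|g_n'(\zeta)|=(1-|z_n|^2)/|\zeta-z_n|^2$ on $\partial\D$. This is at least $(1-|z_n|^2)/4$, so (Shrinking) forces $d(0,g_n0)=d(z_n,0)\to\infty$.

The arc $I_{a_n}$ contains $g_n^{-1}\xi$, and it contains a point at Euclidean distance at least $\frac12\min_a\operatorname{diam}I_a$ from $z_n$. By (Distortion), $|g_n^{-1}\xi-z_n|$ is therefore bounded away from zero. Hence the geodesic ray from $z_n$ to $g_n^{-1}\xi$ passes within a bounded hyperbolic distance of $0$. Applying $g_n$ completes the proof.
\end{proof}

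\begin{proof}[Proof of Theorems \ref{thm:BS} and \ref{thm:cut}]
The group $G$ acts on $M$ isometrically, properly and cocompactly. By the \v{S}varc--Milnor lemma \cite[Proposition I.8.19]{BH}, the map $g\Gamma\mapsto\pi(g^{-1}0)$ is a quasi-isometry from the above Cayley graph to $M$. Thus $M$ is Gromov hyperbolic, Theorem \ref{thm:main} applies, and $\partial G$ is identified with $\partial M$.

If $\Theta(\xi)$ exists and $g_n$ follows $\xi$, then $d(\pi(g_n0),x_\xi(t_n))$ is bounded for some times $t_n\to\infty$. Therefore
$$g_n^{-1}\Gamma\longrightarrow\Theta(\xi).$$
By Lemma \ref{lem:follow}, $e_{a_n}^{-1}\cdots e_{a_0}^{-1}\Gamma\to\Theta(\xi)$ for every expansion $(a_n)$ of such a point $\xi$. So Theorem \ref{thm:BS} follows from Theorem \ref{thm:main}.

Next let $(\xi^-,\xi^+)\in\mathcal R$, with tiles $g_nF_0$. These tiles touch the geodesic, have the same diameter, and tend to $\xi^\pm$ as $n\to\pm\infty$. The half of the geodesic that ends at $\xi^\pm$ lies within a bounded distance of $[0,\xi^\pm)$. Hence $(g_{\pm n})_{n\ge0}$ follows $\xi^\pm$, and
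$$\eta_n^\pm=g_{\pm(n+1)}^{-1}\Gamma\longrightarrow\Theta(\xi^\pm)$$
whenever $\Theta(\xi^\pm)$ exists, whatever the other endpoint may be. Every point of $\partial\D$ occurs as either endpoint of a pair in $\mathcal R$, so Theorem \ref{thm:cut} follows from Theorem \ref{thm:main} as well.
\end{proof}

\end{document}
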